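# A fixed point formula for the Fourier transform of every coadjoint orbit of a real reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Fourier transform of an arbitrary coadjoint orbit of a real reductive group, on every Cartan subalgebra, as a sum over fixed points. The local terms are equivariant multiplicities of a flat degeneration of an explicit variety. For a nilpotent orbit, this variety is the closure of its Kostant–Sekiguchi partner. We deduce a positivity criterion for quasi-split groups and a closed formula, on the split Cartan subalgebra, for the minimal orbit of every split simple group.

## 1. Introduction

### Previous results

Libine [L2] writes the Fourier transform of a *regular semisimple* orbit as a sum over fixed points in the flag variety. His main theorem shows that the coefficients are ±1 on a certain real group orbit and vanish off its closure. He evaluates the sum, up to signs, when the orbit meets a maximally split Cartan subalgebra. The best results I know beyond this are the following.

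* **Semisimple orbits.** Regular orbits can be computed from Rossmann's formula [R1] and the discrete series constants [He, GKM], or by sheaf theory [SV1]. Singular ones follow from Harish-Chandra's limit formula (see [Ha]). Paradan [Pa] computes their restrictions to the maximal compact subalgebra.
* **Nilpotent orbits, special cases.** There are formulas for complex groups [HK] and for $GL(n,\mathbb R)$ [Ha], and limit formulas for particular families of orbits (see [Bo, Ha]).
* **Nilpotent orbits in general.** Vergne [Ve] describes the restriction to the maximal compact subalgebra through the Kostant–Sekiguchi correspondence. Rossmann [R2, R3] and Schmid–Vilonen [SV2] exhibit the transform as a Taylor coefficient of the character of an auxiliary sheaf. To compute with this, one must first find a sheaf with a prescribed characteristic cycle.

The formula below covers all groups, all orbits and all Cartan subalgebras, and involves no auxiliary sheaf.

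### Notation

Let $G$ be a connected complex reductive group defined over $\mathbb R$, and let $G_0=G(\mathbb R)^\circ$. Fix a Cartan involution $\theta$ and write $\mathfrak g_0=\mathfrak k_0\oplus\mathfrak p_0$. Dropping the subscript $0$ denotes complexification. The groups $K_0$ and $K$ are connected. Identify $\mathfrak g^*$ with $\mathfrak g$ by an invariant form $\langle\,,\rangle$ that is $\theta$-invariant, positive definite on $\mathfrak p_0$ and negative definite on $\mathfrak k_0$.

A $G_0$-orbit $\Omega\subset i\mathfrak g_0$ of dimension $2m$, with Kirillov form $\sigma$, carries the tempered measure $\beta_\Omega=|\sigma^m|/((2\pi)^m m!)$. Its Fourier transform
$$\widehat\Omega(X)=\int_\Omega e^{\langle\zeta,X\rangle}\,d\beta_\Omega(\zeta)$$
is a locally integrable invariant function on $\mathfrak g_0$, analytic on the regular semisimple set. We extend this notation additively to finite unions of orbits.

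**Cartan data.** Let $\mathfrak h_0=\mathfrak t_0\oplus\mathfrak a_0$ be any $\theta$-stable Cartan subalgebra, with complex torus $H$. Let $\eta:\mathbb C^*\to H$ be a cocharacter with derivative in $\mathfrak a_0$ that is orthogonal only to the imaginary roots. Let $\mathfrak n$ and $\mathfrak n^-$ be the sums of the root spaces that are positive and negative on $\eta$. Put
$$\mathfrak v=\mathfrak n\oplus\bigoplus_{\alpha\text{ noncompact imaginary}}\mathfrak g_\alpha,$$
$$\mathfrak h_0^+=\{X\in\mathfrak h_0\text{ regular}:\operatorname{Re}\alpha(X)\ge0\text{ for all roots }\alpha\text{ of }\mathfrak n\}.$$
Every regular semisimple element of $\mathfrak g_0$ is conjugate into some such $\mathfrak h_0^+$.

For a closed subvariety $Z$ of an $H$-variety, define
$$\operatorname{in}Z=\lim_{s\to0}\eta(s)^{-1}Z.$$
This is the cycle of the fibre at $s=0$ of the closure of $\{(\eta(s)^{-1}z,s):z\in Z,\ s\neq0\}$.

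Let $Z$ be a cycle with $H$-stable components in a smooth $H$-variety with finitely many fixed points. Its *equivariant multiplicities* $\operatorname{em}_x(Z)\in\mathbb C(\mathfrak h)$ are defined by $[Z]=\sum_x\operatorname{em}_x(Z)[x]$ in the localized equivariant Chow group [Br, §4]. At a smooth point of a variety $Z$, $\operatorname{em}_x(Z)$ is the inverse of the product of the weights of $T_xZ$.

**The variety attached to an orbit.** We normalize the Kostant–Sekiguchi correspondence as follows. If $E\in\mathfrak p$ and $(h=[E,\bar E],E,\bar E)$ is an $\mathfrak{sl}_2$-triple, then $K\cdot E$ corresponds to $G_0\cdot(E-\bar E-h)$.

Each $\zeta\in i\mathfrak g_0$ is a commuting sum $\zeta_e+\zeta_h+\zeta_n$, with $i\zeta_e$ elliptic, $i\zeta_h$ hyperbolic and $\zeta_n$ nilpotent. Suppose first that the hyperbolic part vanishes on $\Omega$. Then
$$\Omega=G_0\cdot(\xi+O_{\mathbb R}),$$
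where $\xi\in i\mathfrak k_0$, $\mathfrak l=\mathfrak g^\xi$, and $O_{\mathbb R}\subset i\mathfrak l_0$ is a nilpotent orbit of the connected group $L_0=G_0^\xi$. Let $O\subset\mathfrak l\cap\mathfrak p$ be the corresponding orbit of $K_L=K\cap L$.

Let $\mathfrak u$ be the sum of the negative eigenspaces of $\operatorname{ad}\xi$. Put $\mathfrak q=\mathfrak l+\mathfrak u$, $\mathcal Y=G/Q$, and
$$\Lambda_\Omega=K\cdot\big(\{\mathfrak q\}\times(\overline O+\mathfrak u\cap\mathfrak p)\big)\subset\mathcal Y\times\mathfrak g.$$
This is a closed irreducible subvariety of dimension $m$. For $z\in\mathcal Y^H$, let $\xi_z\in\mathfrak h$ be the conjugate of $\xi$ whose nonpositive eigenspaces add up to the parabolic $z$.

### New results

**Theorem 1.** *Let $\Omega\subset i\mathfrak g_0$ be any orbit and let $X\in\mathfrak h_0^+$.*

*(a) If the hyperbolic part vanishes on $\Omega$, then $\operatorname{in}\Lambda_\Omega$ is an effective cycle in $\mathcal Y\times\mathfrak v$ with $H$-stable components, and*
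$$\boxed{\ \widehat\Omega(X)=\sum_{z\in\mathcal Y^H}e^{\langle\xi_z,X\rangle}\,\operatorname{em}_{(z,0)}(\operatorname{in}\Lambda_\Omega)(X).\ }\tag{1}$$

*(b) In general, for $y\in i\mathfrak a_0$ put $\Omega_y=\{\zeta-y:\zeta\in\Omega,\ \zeta_h=y\}$. This set is empty for all but finitely many $y$. It is a finite union of orbits in $i\mathfrak g_0^y$, to each of which (a) applies for the group $G^y$. With $\Delta_y(X)=|\det(\operatorname{ad}X|_{\mathfrak g/\mathfrak g^y})|^{1/2}$,*
$$\widehat\Omega(X)=\sum_y e^{\langle y,X\rangle}\,\widehat{\Omega_y}(X)/\Delta_y(X).\tag{2}$$

Part (b) is classical parabolic descent. To my knowledge, part (a) and the following corollaries are new in this generality.

**Corollary 2.** *If $\Omega$ is nilpotent, with partner $O\subset\mathfrak p$, then on $\mathfrak h_0^+$*
$$\widehat\Omega=\operatorname{em}_0(\operatorname{in}\overline O)=\sum_I\frac{n_I}{\prod_{\alpha\in I}\alpha}.$$
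*Here $I$ runs over the $m$-element sets of roots of $\mathfrak v$. The $n_I$ are nonnegative integers, read off from a Gröbner degeneration of $\overline O$, and $\sum n_I=\deg\overline O$. If $\mathfrak h_0$ is maximally split, $\operatorname{in}\overline O$ is a nonzero effective sum of closures of orbital varieties of $G\cdot\Omega$.*

**Corollary 3.** *Let $G_0$ be quasi-split. Then $\widehat\Omega(X)>0$ for every regular hyperbolic $X$ if and only if the hyperbolic part vanishes on $\Omega$.*

**Corollary 4.** *Let $\mathfrak g$ be simple and $\mathfrak h_0$ split. Let $\Omega_{\min}$ be the intersection of the minimal nilpotent $G$-orbit with $i\mathfrak g_0$. On the positive chamber,*
$$\widehat{\Omega_{\min}}=2\sum\frac{c_1\cdots c_{m-1}}{\delta_1\cdots\delta_m}.$$
*The sum is over sequences of long roots in which $\delta_1$ is simple, $\delta_m$ is the highest root, and $\delta_{j+1}=s_{\alpha_j}\delta_j=\delta_j+c_j\alpha_j$ with $\alpha_j$ simple and $c_j>0$. In types $A,D,E$ these are the maximal chains of the poset of positive roots, and all $c_j=1$.*

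The degeneration is suggested by the geometric Jacquet functor of Emerton–Nadler–Vilonen [ENV], which Gourevitch–Sahi [GS] applied to associated varieties. The use of Euler characteristics over cells to compute characters goes back to Kashiwara [Ka] and Ochiai [Oc]. The proof relies essentially on the theorems of Schmid–Vilonen quoted next.

## 2. Results used

Let $\mathcal X$ be the flag variety, $n=\dim\mathcal X$, and $\mu:T^*\mathcal X\to\mathfrak g$ the moment map. An element $\lambda$ of the universal Cartan algebra $\mathfrak h_{\rm abs}$ determines $\lambda_x\in\mathfrak h$ for each $x\in\mathcal X^H$. It also determines an equivariant class $c_1(\lambda)$ whose restriction to $x$ is $\lambda_x$. Let $\Pi_x$ be the product of the weights of $T_x\mathcal X$.

We write $\chi(Z,\varphi)$ for the integral of a semialgebraic constructible function $\varphi$ over $Z$ with respect to the compactly supported Euler characteristic. This integral satisfies Fubini's theorem. If a compact torus preserves $Z$ and $\varphi$, then $Z$ may be replaced by the fixed point set.

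Characteristic cycles are normalized as in [SV1, SV2], so that $CC(1_{\mathcal X})=[\mathcal X]$. For a smooth closed complex subvariety $Z$, this gives $CC(1_Z)=(-1)^{\operatorname{codim}Z}[T_Z^*\mathcal X]$. The map $CC$ is injective, and it identifies the integer-valued $K$-invariant functions with the $n$-cycles on $\mu^{-1}(\mathfrak p)$.

**From now on $X\in\mathfrak h_0^+$ satisfies $\operatorname{Re}\alpha(X)>0$ for all roots of $\mathfrak n$.** By continuity, it suffices to prove Theorem 1 for such $X$. Put $N^-=\exp\mathfrak n^-$ and $T_0=\exp\mathfrak t_0$.

**(A) Orbital integrals** (Harish-Chandra; see [Va, Part I, §3]). On a component of the regular set of $i\mathfrak h_0$, all derivatives of $\lambda\mapsto\beta_{G_0\lambda}$ extend continuously to the closure, as tempered distributions.

**(B) Elliptic orbits** ([HC, Theorem 2], [R1]). Let $G$ be semisimple, $\mathfrak h_0'\subset\mathfrak k_0$ a Cartan subalgebra of $\mathfrak g_0$, and $\lambda\in i\mathfrak h'_0$ regular. Then $\widehat{G_0\lambda}$ is the unique tempered invariant eigendistribution with infinitesimal character $\lambda$ whose restriction to the regular set of $\mathfrak h_0'$ is
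$$(-1)^{\dim\mathfrak p/2}\sum_{w\in W_K}\operatorname{sgn}(w)e^{w\lambda}\Big/\prod_{\alpha(\lambda)>0}\alpha.$$

**(C) The fixed point formula** ([SV1, (1.7), (1.10)], [L1]). For a $G_0$-invariant constructible function $\psi$, let $\Theta(\psi,\lambda)$ be Rossmann's integral over $CC(\psi)$, as in [SV1, (1.7)]. It is an invariant eigendistribution with infinitesimal character $\lambda$, entire in $\lambda$, and
$$\Theta(\psi,\lambda)(X)=\sum_{x\in\mathcal X^H}\chi(N^-x,\psi)\,\frac{e^{\langle\lambda_x,X\rangle}}{\Pi_x(X)}.\tag{3}$$

This differs from the statement in [SV1] in two minor ways. First, the coefficient there is the integral over a small open ball about $x$ in $N^-x$. That is the same number, because $\eta(\mathbb R_{>0})$ contracts $N^-x$ and preserves $\psi$. Second, for untwisted sheaves [SV1] takes $\lambda-\rho$ integral. Both sides of (3) are entire in $\lambda$ and are multiplied by $t^n$ under $(\lambda,X)\mapsto(t\lambda,X/t)$, $t>0$. Hence (3) holds for all $\lambda$.

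**(D) Leading terms.** On constructible functions, the Matsuki functor of [MUV] and [SV2, (2.7)–(2.8)] sends a $K$-invariant $\varphi$ to the $G_0$-invariant function
$$\gamma\varphi(x)=(-1)^{\dim\mathfrak p}\,\chi\big(G_0/K_0,\ g\mapsto\varphi(g^{-1}x)\big).$$

Let $O=K\cdot E\subset\mathfrak p$ be nilpotent, with partner $O_{\mathbb R}$, and put $d=n-\dim O$. Since $\dim\mu^{-1}(E)=d$, some irreducible component $C$ of $\mu^{-1}(\mathfrak p)$ satisfies $\mu(C)=\overline O$. Put
$$p_C(\nu)=\frac1{d!}\int_{C\cap\mu^{-1}(E)}c_1(\nu)^d.$$
This polynomial is nonzero, being positive on ample classes. If $CC(\varphi)=[C]$, then the Taylor expansion at $\nu=0$ is
$$\Theta(\gamma\varphi,\nu)=p_C(\nu)\,\widehat{O_{\mathbb R}}+(\text{terms of degree}>d).\tag{4}$$

This combines two published results. By [SV2, Theorems 3.7, 5.10 and 6.3], $CC(\gamma\varphi)$ lies over orbits of dimension at most $\dim O_{\mathbb R}$, and its leading push-down to the nilpotent cone, weighted by $e^{c_1(\nu)}$, is $p_C(\nu)[O_{\mathbb R}]$. By Rossmann's theorem ([R2, R3]; see [SV2, §7]), the leading term of $\Theta$ is the Fourier transform of this push-down. These are statements about cycles, so $O$ need not come from a representation.

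**(E) Specialization** (Sabbah [Sa], Ginzburg [Gi, §5]). For a complex algebraic constructible function $\varphi$ on $\mathcal X$, put $\varphi_s=\varphi\circ\eta(s)$. Its nearby cycle function is
$$\varphi_0(x)=\chi(D,\varphi_s),$$
where $D$ is a closed ball of radius $\epsilon$ about $x$ and $0<|s|\ll\epsilon\ll1$. One may use a product of balls, in any local coordinates depending holomorphically on $s$. Then
$$CC(\varphi_0)=\operatorname{in}CC(\varphi).$$

**(F) The zero section** ([AMSS, Theorem 1.1], at $\hbar=0$). Let $\psi$ be an $H$-invariant complex constructible function and $\iota$ the zero section. In our normalization,
$$\iota^*CC(\psi)=(-1)^nc_0^H(\psi),$$
where $c_0^H$ is the degree zero equivariant MacPherson class. This class commutes with proper push-forward, and $c_0^H(1_Z)=c^H_{\rm top}(TZ)\cap[Z]$ for smooth $Z$.

## 3. Passing from $G_0$ to $K$

**Lemma 5.** *Let $\varphi$ be $K$-invariant and $x\in\mathcal X^H$. Then*
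$$\gamma\varphi(x)=\varphi(x),\qquad \chi(N^-x,\gamma\varphi)=\chi(N^-x,\varphi).$$

*Proof.* Let $Z$ be $\{x\}$ or $N^-x$, and put $f(gK_0)=\chi(Z,\varphi\circ g^{-1})$. By Fubini's theorem,
$$\chi(Z,\gamma\varphi)=(-1)^{\dim\mathfrak p}\chi(G_0/K_0,f).$$
The function $f$ is invariant under the stabilizer of $Z$ in $G_0$, which contains $T_0$. So we may integrate over the $T_0$-fixed set $\exp(\mathfrak p_0^{\mathfrak t})K_0$.

This fixed set is the symmetric space of the centralizer of $\mathfrak t_0$, whose roots are the real roots. The stabilizer of $Z$ contains $\exp\mathfrak a_0$ and the root subgroups of a positive system of real roots. By the Iwasawa decomposition, these act transitively on the fixed set. Hence $f$ is constant there, equal to $\chi(Z,\varphi)$.

The fixed set is a Euclidean space of dimension congruent to $\dim\mathfrak p$ modulo 2, so the signs cancel. ∎

Write $F(\varphi,\lambda)=\Theta(\gamma\varphi,\lambda)$. By (3) and the lemma,
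$$F(\varphi,\lambda)(X)=\sum_{x\in\mathcal X^H}\chi(N^-x,\varphi)\,\frac{e^{\langle\lambda_x,X\rangle}}{\Pi_x(X)}.\tag{5}$$

Every $K$-orbit and every $G_0$-orbit on $\mathcal X$ contains a Borel subalgebra $\mathfrak b$ containing a $\theta$-stable Cartan subalgebra of $\mathfrak g_0$. For such $\mathfrak b$, the rule $K\mathfrak b\leftrightarrow G_0\mathfrak b$ is a bijection on orbits [Ma]. The first identity of Lemma 5, applied to all Cartan subalgebras, therefore gives
$$\gamma(1_{K\mathfrak b})=1_{G_0\mathfrak b}.\tag{6}$$

## 4. Euler characteristics as equivariant multiplicities

**Proposition 6.** *Let $\varphi$ be $K$-invariant. Then $\operatorname{in}CC(\varphi)$ lies in $\mu^{-1}(\mathfrak v)$ and has $H$-stable components. For every $x\in\mathcal X^H$,*
$$\operatorname{em}_x(\operatorname{in}CC(\varphi))=\chi(N^-x,\varphi)/\Pi_x.$$

*Proof.* **Step 1: the limit is $H$-stable.** Choose root vectors $E_\alpha$. The space $\mathfrak p$ is spanned by $\mathfrak a$, the noncompact imaginary root spaces, and the vectors $E_\alpha-\theta E_\alpha$ for roots $\alpha$ of $\mathfrak n$. Thus $\operatorname{in}\mathfrak p=\mathfrak a\oplus\mathfrak v$.

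A nilpotent element of $\mathfrak a\oplus\mathfrak v$ has nilpotent projection to the Levi subalgebra $\mathfrak g^{\mathfrak a}$, so its $\mathfrak a$-component is zero. Hence the limit cycle lies in $\mu^{-1}(\mathfrak v)$.

Now $\mathfrak v^\perp=\mathfrak k^{\mathfrak a}+\mathfrak a+\mathfrak n$ is the Lie algebra of a connected group containing $H$. This group has finitely many orbits on $\mathcal X$, by the Bruhat decomposition and the finiteness theorem for the symmetric pair $(\mathfrak g^{\mathfrak a},\mathfrak k^{\mathfrak a})$. The variety $\mu^{-1}(\mathfrak v)$ is the union of their conormal bundles, so every $n$-cycle on it has $H$-stable components. By (E), $\varphi_0$ is $H$-invariant.

**Step 2: $\operatorname{em}_x(CC(\psi))=\psi(x)/\Pi_x$ for $H$-invariant $\psi$.** By equivariant resolution, we may assume $\psi=f_*1_Z$ with $Z$ smooth projective and $f$ equivariant. Localization gives
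$$c_0^H(\psi)=\sum_{Z'}\chi(Z')[f(Z')]=\sum_x\psi(x)[x],$$
where $Z'$ runs over the components of $Z^H$. On the other hand, $\iota^*[x]=(-1)^n\Pi_x[x]$. The claim follows from (F).

**Step 3: $\varphi_0(x)=\chi(N^-x,\varphi)$.** Use the exponential map to identify the open Bruhat cell about $x$, $H$-equivariantly, with
$$T_x\mathcal X=V_+\oplus V_0\oplus V_-,$$
decomposed by the sign of the $\eta$-weight. Then $V_-=N^-x$. The weights of $V_0$ are imaginary roots, so $V_0^{T_0}=0$.

For a weight $\alpha$ of $V_+$, put
$$Y_\alpha(s)=E_\alpha+s^{2\langle\alpha,\eta\rangle}\theta E_\alpha.$$
For $s\ne0$ this vector lies in $\operatorname{Ad}(\eta(s)^{-1})\mathfrak k$, which preserves $\varphi_s$. At $s=0$ it equals $E_\alpha$. Thus
$$(u,w)\longmapsto\exp\Big(\sum_\alpha u_\alpha Y_\alpha(s)\Big)\cdot w,\qquad w\in V_0\oplus V_-,$$
is a system of local coordinates at $x$, holomorphic in $s$, in which $\varphi_s$ does not depend on $u$.

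Take small closed balls $D_0\subset V_0$ and $D_-\subset V_-$, invariant under the maximal compact subgroup of $H$. By (E),
$$\varphi_0(x)=\chi(D_0\times D_-,\varphi_s)=\chi(D_-,\varphi_s)=\chi(\eta(s)D_-,\varphi).$$
The middle equality holds because $\varphi_s$ is $T_0$-invariant and the two sets have the same $T_0$-fixed points.

As $s\to0$, the sets $\eta(s)D_-$ exhaust $V_-$ as sublevel sets of a proper semialgebraic function. For a closed complex subvariety $Z\subset V_-$, the compact set $Z\cap\eta(s)D_-$ is therefore eventually a deformation retract of $Z$. The ordinary and compactly supported Euler characteristics of $Z$ agree. By linearity, the last integral equals $\chi(V_-,\varphi)$.

Steps 2 and 3, together with (E), prove the proposition. ∎

Combining this with (5), we obtain
$$F(\varphi,\lambda)(X)=\sum_{x\in\mathcal X^H}e^{\langle\lambda_x,X\rangle}\operatorname{em}_x(\operatorname{in}CC(\varphi))(X).\tag{7}$$

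## 5. Parabolic descent and regular orbits

*Proof of Theorem 1(b).* We recall the standard argument. Let $y\in i\mathfrak p_0$ be the hyperbolic part of a point of $\Omega$, and define $\Omega_y$ as in the theorem. It is one orbit of $G_0^y$, a group with finitely many components. Let $R_0=G_0^yN_0'$ be the real parabolic defined by $iy$.

For $\zeta\in y+\Omega_y$, the map $\operatorname{ad}\zeta$ is invertible on $\mathfrak n'$, so $N'_0\zeta=\zeta+i\mathfrak n'_0$. Thus
$$\Omega=G_0\times_{R_0}(y+\Omega_y+i\mathfrak n_0').$$
At $\zeta$ the tangent space is the symplectic direct sum of that of $\Omega_y$ and that of $T^*(G_0/R_0)$. The Liouville measure factors accordingly.

Integrating $e^{\langle\cdot,X\rangle}$ over $i\mathfrak n'_0$ gives the delta function of the vector field of $X$ on $G_0/R_0$. The zeros of this field are the parabolics containing $\mathfrak h_0$, which correspond to the finitely many conjugates of $y$ in $i\mathfrak a_0$. At such a conjugate $y'$, the absolute Jacobian is $\Delta_{y'}(X)$. This gives (2). ∎

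For a $K$-orbit $S\subset\mathcal X$, put $\varphi_S=(-1)^{\operatorname{codim}S}1_S$.

**Proposition 7.** *Let $\mathfrak h_0'$ be a $\theta$-stable Cartan subalgebra and let $\lambda\in i\mathfrak h'_0$ be regular. Let $\mathfrak b\supset\mathfrak h'$ be any Borel subalgebra whose imaginary roots are negative on $\lambda$. Use $\mathfrak b$ to regard $\lambda$ as an element of $\mathfrak h_{\rm abs}$, and put $S=K\mathfrak b$. Then*
$$\widehat{G_0\lambda}=F(\varphi_S,\lambda).$$

Thus all coefficients in the formula of [L2] are, up to one common sign,
$$\chi(K\mathfrak b\cap N^-x)=\chi(G_0\mathfrak b\cap N^-x).$$
This is close to the character formulas of [Ka, Oc, SV1]. We give a proof because we need the exact sign and the freedom in choosing $\mathfrak b$.

*Proof.* **Step 1: independence of $\mathfrak b$.** Let $r$ be a simple reflection and $\varpi$ the associated $\mathbb P^1$-fibration of $\mathcal X$. Put $T_r\varphi=\varpi^*\varpi_*\varphi-\varphi$. Let $x,x'$ be the two $H$-fixed points of an $H$-stable fibre $\ell$. The map $N^-x\to N^-\varpi(x)$ has complex affine spaces as fibres. Therefore
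$$\chi(N^-x,\varpi^*\varpi_*\varphi)=\chi(N^-\ell,\varphi)=\chi(N^-x,\varphi)+\chi(N^-x',\varphi).$$
For the second equality, if the root of $\ell$ is not imaginary, then $N^-\ell=N^-x\sqcup N^-x'$. If it is imaginary, the complement of these two cells maps equivariantly to $\ell\setminus\{x,x'\}$, so it has no $T_0$-fixed point.

Since $\Pi_{x'}=-\Pi_x$, formula (5) gives
$$F(T_r\varphi,r\lambda)=-F(\varphi,\lambda).$$

By convexity, any two permitted Borel subalgebras are joined by a gallery crossing only real and complex walls. Let $S,S'$ be the orbits on the two sides of one such wall.

* For a complex root, $\varpi^{-1}\varpi(S)=S\sqcup S'$. One orbit meets each fibre in a point and the other in an affine line. So $T_r1_S=1_{S'}$, and the codimensions differ by one.
* For a real root, $S'=S$ meets each fibre over $\varpi(S)$ in $\mathbb C^*$. So $T_r1_S=-1_S$.

In both cases $T_r\varphi_S=-\varphi_{S'}$. Hence $F(\varphi_{S'},r\lambda)=F(\varphi_S,\lambda)$.

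**Step 2: all roots of $\mathfrak h'$ are imaginary.** The centre contributes the same exponential to both sides, so we may assume that $G$ is semisimple. Then $S=K_0\mathfrak b$ is closed, of codimension $\dim\mathfrak p/2$. On $\mathfrak h_0'$, formula (5) is exactly the expression in (B). It remains to prove temperedness.

Identify $\mathcal X$ with the orbit of $\lambda$ under the compact real form, by $z\mapsto\lambda_z$, where the Borel subalgebra $z$ is the sum of the nonpositive eigenspaces of $\operatorname{ad}\lambda_z$. Let $X_{\mathfrak a}$ be the $\mathfrak a_0$-component of $X$. Its flow is the negative gradient flow of the moment map component $f(z)=\langle\lambda_z,X_{\mathfrak a}\rangle$, and it contracts $N^-x$ to $x$.

The function $f$ vanishes on $S$. So if $S\cap N^-x\neq\emptyset$, then
$$\operatorname{Re}\langle\lambda_x,X\rangle=f(x)\le0.$$
Thus $|F(\varphi_S,\lambda)(X)|\le c\,|\det(\operatorname{ad}X|_{\mathfrak g/\mathfrak g^X})|^{-1/2}$ almost everywhere on $\mathfrak g_0$. This bound is locally integrable and homogeneous, hence tempered. Now (B) applies.

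**Step 3: the general case.** By continuity, we may assume $\mathfrak g^{\lambda_h}=\mathfrak g^{\mathfrak a'}$. Let $\mathfrak r$ be the parabolic defined by $i\lambda_h$; it is defined over $\mathbb R$. By Step 1 we may assume $\mathfrak b\subset\mathfrak r$. Let $\varpi:\mathcal X\to G/R$ be the projection. Since $\mathfrak k+\mathfrak r=\mathfrak g$, the codimension of $S$ equals its codimension within the fibre over $\mathfrak r$.

By (6), we may compute $F(1_S,\lambda)$ from (3) using $S_0=G_0\mathfrak b$. This orbit fibres over the compact set $G_0/R_0$. Fix $x\in\mathcal X^H$ and put $z=\varpi(x)$. If $z\notin G_0/R_0$, then contraction by $\eta(\mathbb R_{>0})$ shows that $N^-x\cap S_0=\emptyset$.

Otherwise $z$ corresponds to some $y=k\lambda_h\in i\mathfrak a_0$ with $k\in K_0$, and $\varpi^{-1}(z)$ is the flag variety of $G^y$. The real points of $N^-z$ form one $N_0^-$-orbit, a Euclidean space of dimension $j=\dim_{\mathbb C}N^-z$. Therefore
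$$\chi(S_0\cap N^-x)=(-1)^j\chi\big(S_0\cap(N^-\cap G^y)x\big).$$
The set of weights of $T_z(G/R)$ is stable under complex conjugation, and exactly $j$ of them have negative real part at $X$. So their product is $(-1)^j\Delta_y(X)$, and the two signs cancel.

Finally, $S_0\cap\varpi^{-1}(z)=G_0^yk\mathfrak b$ and $y+\Omega_y=G_0^yk\lambda$, where $\Omega=G_0\lambda$. The points $k\mathfrak b$ and $k\lambda$ have the same stabilizer in $G_0^y$, so the components of these two sets correspond. Apply Step 2 in $G^y$ to each component. The points over $z$ then contribute $e^{\langle y,X\rangle}\widehat{\Omega_y}(X)/\Delta_y(X)$ to $F(\varphi_S,\lambda)(X)$. Summing and using (2) finishes the proof. ∎

## 6. Proof of Theorem 1(a)

We construct a function $\tilde\varphi$ and compute one Taylor coefficient of $F(\tilde\varphi,\xi+\nu)$ in two ways.

Embed the flag variety $\mathcal X_L$ in $\mathcal X$ by $\mathfrak b\mapsto\mathfrak b+\mathfrak u$. This identifies the two universal Cartan algebras and makes $\xi$ an element of $\mathfrak h_{\rm abs}$. If $\varpi:\mathcal X\to\mathcal Y$ is the projection, then $\xi_x=\xi_{\varpi(x)}$.

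Apply (D) to $L$ and $O$, obtaining $C\subset T^*\mathcal X_L$, $d$, $p_C$ and $\varphi$. Write $\varphi=\sum_Sc_S\varphi_S$, summed over the $K_L$-orbits in $\mathcal X_L$. Define
$$\tilde\varphi=\sum_Sc_S\,\varphi_{K\cdot S}.$$

The variety $K\cdot\mathcal X_L=K\times_{K\cap Q}\mathcal X_L$ is smooth and closed, of codimension $c=\dim(\mathfrak u\cap\mathfrak p)$. In local trivializations of this bundle, $\tilde\varphi$ is $(-1)^c$ times the pull-back of $\varphi$. Hence $CC(\tilde\varphi)=[\tilde C]$, where
$$\tilde C=K\cdot\{(\mathfrak b+\mathfrak u,\ E+v):(\mathfrak b,E)\in C,\ v\in\mathfrak u\cap\mathfrak p\}.$$

### The analytic computation

We claim that
$$F(\tilde\varphi,\xi+\nu)=p_C(\nu)\,\widehat\Omega+(\text{terms of degree}>d).\tag{8}$$

First we recall descent to $L$. For every $f\in C_c^\infty(i\mathfrak g_0)$ there is $f_L\in C_c^\infty(i\mathfrak l_0)$ such that
$$\beta_{G_0(\xi+\zeta)}(f)=\beta_{L_0\zeta}(f_L)\tag{9}$$
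for all $\zeta$ in an invariant neighbourhood of $0$ in $i\mathfrak l_0$. In particular, (9) holds for nilpotent $\zeta$.

Indeed, on a small invariant neighbourhood the stabilizer of $\xi+\zeta$ lies in $L_0$. The tangent space of its orbit is the symplectic direct sum of $T_\zeta(L_0\zeta)$ and $\mathfrak l_0^\perp$. So, for a suitable fixed invariant measure,
$$\beta_{G_0(\xi+\zeta)}(f)=J(\zeta)\int_{G_0/L_0}\beta_{L_0\zeta}\big(f(g(\xi+\cdot))\big)\,d\dot g,$$
where $J(\zeta)=|\det(\operatorname{ad}(\xi+\zeta)|_{\mathfrak g/\mathfrak l})|^{1/2}$ is smooth and invariant. By Harish-Chandra's compactness lemma, only a fixed compact subset of $G_0/L_0$ contributes. Choose $\kappa\in C_c^\infty(G_0)$ whose integral over each coset in that subset is $1$. Then
$$f_L(\zeta)=J(\zeta)\int_{G_0}\kappa(g)f(g(\xi+\zeta))\,dg,$$
multiplied by an invariant cutoff, satisfies (9).

For each $S$, choose $\mathfrak b_S\in S$ containing a $\theta$-stable Cartan subalgebra $\mathfrak h_{S,0}\subset\mathfrak l_0$. Choose a nonempty open convex cone $\Gamma_S\subset i\mathfrak h_{S,0}$ of $L$-regular elements on which the imaginary roots of $\mathfrak b_S$ are negative.

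For small $\nu\in\Gamma_S$, the element $\xi+\nu$ is $G$-regular, and the imaginary roots of $\mathfrak b_S+\mathfrak u$ are negative on it. Proposition 7, for $L$ and for $G$, gives
$$\widehat{L_0\nu}=F_L(\varphi_S,\nu),\qquad \widehat{G_0(\xi+\nu)}=F(\varphi_{K\cdot S},\xi+\nu).\tag{10}$$

By (A), the families $\beta_{L_0\nu}$ and $\beta_{G_0(\xi+\nu)}$ have Taylor series $\tau_S^L$ and $\tau_S^G$ at the vertex of $\Gamma_S$, with tempered coefficients. Through $\mathfrak b_S$, the space $i\mathfrak h_{S,0}$ is a real form of $\mathfrak h_{\rm abs}$. So all these series can be regarded as formal power series on the same space $\mathfrak h_{\rm abs}$.

By (10), (4) and injectivity of the Fourier transform,
$$\sum_Sc_S\tau_S^L=p_C(\nu)\beta_{O_{\mathbb R}}+(\text{terms of degree}>d).$$
By (9), $\tau_S^G(f)=\tau_S^L(f_L)$ and $\beta_\Omega(f)=\beta_{O_{\mathbb R}}(f_L)$. Hence
$$\sum_Sc_S\tau_S^G=p_C(\nu)\beta_\Omega+(\text{terms of degree}>d).$$
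Taking Fourier transforms and using (10) proves (8).

### The geometric computation

The map $\Phi=(\varpi,\mu):T^*\mathcal X\to\mathcal Y\times\mathfrak g$ is proper and $G$-equivariant. It maps $\tilde C$ onto $\Lambda_\Omega$. For $E\in O$, the fibre over $(\mathfrak q,E+v)$ is $C\cap\mu_L^{-1}(E)$.

Let $\mathcal C$ and $\mathcal L$ be the total spaces, over the $s$-line, of the degenerations of $\tilde C$ and $\Lambda_\Omega$. By properness, $\Phi$ maps $\mathcal C$ onto $\mathcal L$. It therefore maps the support of $\operatorname{in}\tilde C$ onto that of $\operatorname{in}\Lambda_\Omega$. By Proposition 6, the latter is $H$-stable and lies in $\mathcal Y\times\mathfrak v$.

For integral $\nu$, the description of the generic fibre gives
$$\Phi_*\big(c_1(\nu)^d\cap[\mathcal C]\big)=d!\,p_C(\nu)[\mathcal L].$$
Intersection with the divisor $s=0$ commutes with proper push-forward and with Chern classes [Fu, §2.6]. Hence
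$$\Phi_*\big(c_1(\nu)^d\cap\operatorname{in}\tilde C\big)=d!\,p_C(\nu)\operatorname{in}\Lambda_\Omega\tag{11}$$
in the top Chow group of the support of $\operatorname{in}\Lambda_\Omega$.

The top equivariant and ordinary Chow groups agree, both being free on the components. So (11) also holds $H$-equivariantly. Localizing it at $(z,0)$ gives
$$\sum_{x\in\varpi^{-1}(z)^H}\frac{\langle\nu_x,X\rangle^d}{d!}\operatorname{em}_x(\operatorname{in}\tilde C)(X)=p_C(\nu)\operatorname{em}_{(z,0)}(\operatorname{in}\Lambda_\Omega)(X).$$
Both sides are polynomial in $\nu$, so this holds for all $\nu$.

Multiply by $e^{\langle\xi_z,X\rangle}$ and sum over $z$. By (7), the left side becomes the degree $d$ term of $F(\tilde\varphi,\xi+\nu)(X)$. By (8), that term is $p_C(\nu)\widehat\Omega(X)$. Since $p_C\ne0$, formula (1) follows. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 2.* Here $\xi=0$, $\mathcal Y$ is a point and $\Lambda_\Omega=\overline O$. This gives the first equality.

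Degenerate $\operatorname{in}\overline O\subset\mathfrak v$ further by a generic one-parameter subgroup of the torus that scales the root coordinates. The result is an effective sum $\sum n_I[\mathfrak v_I]$ of coordinate subspaces. This torus commutes with $H$ and with scalars, so the equivariant class and the degree are unchanged. This gives the second equality and $\sum n_I=\deg\overline O$.

If $\mathfrak h_0$ is maximally split, then $\mathfrak v=\mathfrak n$ lies in the nilradical of a Borel subalgebra. Each nilpotent $G$-orbit meets this nilradical in half its dimension. So each component of $\operatorname{in}\overline O$, having dimension $m$, is the closure of an orbital variety of $G\cdot\Omega$. ∎

*Proof of Corollary 3.* Take $\mathfrak h_0$ maximally split and $X\in\mathfrak a_0\cap\mathfrak h_0^+$. There are no imaginary roots, and all weights of $\mathfrak v=\mathfrak n$ are positive at $X$.

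Suppose the hyperbolic part vanishes. Modulo the centre, $\xi=\sum a_j\omega_j$ with $a_j>0$, where the $\omega_j$ are the fundamental weights defining an embedding $\mathcal Y\subset\prod\mathbb P(V_j)$. The central part of $\xi$ is orthogonal to $X$. So the right side of (1) is the localized equivariant integral of $\exp\big(\sum a_jc_1(\mathcal O_j(1))\big)$ over $\operatorname{in}\Lambda_\Omega$.

Using weight coordinates as in the previous proof, degenerate this cycle to a nonzero effective sum of products $\prod\mathbb P^{k_j}\times\mathfrak n_I$ of coordinate subspaces. The factor $\mathfrak n_I$ contributes $\prod_{\alpha\in I}\alpha(X)^{-1}>0$. The factor $\mathbb P^{k_j}$ contributes a divided difference of order $k_j$ of $t\mapsto e^{a_jt}$ at real nodes, which is positive. Hence $\widehat\Omega(X)>0$.

Suppose the hyperbolic part is nonzero. The sum (2) is nonempty, because $\mathfrak a_0$ is maximal abelian in $\mathfrak p_0$. Each $G^y$ is quasi-split. Choose $X$ so that the purely imaginary numbers $\langle y,X\rangle$ are distinct and nonzero. Then
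$$\widehat\Omega(tX)=\sum_ye^{t\langle y,X\rangle}f_y(t),\qquad t>0.$$
By the first part and (1), each $f_y$ is positive and is a finite real combination of functions $t^ke^{at}$ with $a$ real.

Divide by the fastest growing such function that occurs. The result is $P(t)+o(1)$, where $P$ is a trigonometric polynomial with nonnegative coefficients, no constant term, and $P(0)>0$. The function $\operatorname{Re}P$ is nonzero, almost periodic and of mean zero, so its lower limit is negative. Therefore $\operatorname{Re}\widehat\Omega(tX)<0$ for some $t$. ∎

*Proof of Corollary 4.* Let $B=HN$ and $B^-=HN^-$. Let $\mathcal P\subset\mathbb P(\mathfrak g)$ be the projectivized minimal orbit, and let $Z$ be the cone over $\mathcal P\cap\mathbb P(\mathfrak p)$. By Corollary 2, $\widehat{\Omega_{\min}}=\operatorname{em}_0(\operatorname{in}Z)$.

The Schubert cells of $\mathcal P$ are the sets $B[E_\delta]$ for long roots $\delta$. Those with $\delta>0$ make up $\mathcal P\cap\mathbb P(\mathfrak n)$. For such $\delta$, the cone $V_\delta=\overline{BE_\delta}$ has dimension $m+1-\operatorname{ht}(\delta^\vee)$ (see [Ju]). Hence
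$$\operatorname{in}Z=\sum_{\alpha\text{ long simple}}m_\alpha[V_\alpha].$$

Degeneration preserves the homology class of $\mathbb PZ$ in $\mathcal P$. So $m_\alpha$ is the intersection number of $\mathbb PZ$ with $\overline{B^-[E_\alpha]}$. Since $\mathfrak k+\mathfrak b^-=\mathfrak g$, all $K$-orbits are transverse to all $B^-$-orbits. Thus $m_\alpha$ is the number of points of $\mathbb PZ\cap B^-[E_\alpha]$.

Such a point is a nilpotent line in
$$\mathfrak p\cap(\mathbb CE_\alpha+\mathfrak b^-)=\mathfrak a+\mathbb C(E_\alpha-\theta E_\alpha).$$
There are exactly two such lines. Both lie in the $\mathfrak{sl}_2$ of $\alpha$ and differ from $[E_{-\alpha}]$, so both lie in $B^-[E_\alpha]$. Hence $m_\alpha=2$.

By Chevalley's formula (see [Ju]), the divisor of the $E_\delta$-coordinate on $V_\delta$ is $\sum c\,[V_{\delta'}]$ when $\delta$ is not the highest root. The sum is over $\delta'=s_\alpha\delta=\delta+c\alpha$ with $\alpha$ simple and $c>0$. Therefore
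$$\delta\cdot\operatorname{em}_0(V_\delta)=\sum c\,\operatorname{em}_0(V_{\delta'}).$$
For the highest root, $V_\delta$ is a line and $\operatorname{em}_0(V_\delta)=1/\delta$. Iterating the recursion gives the formula. ∎

**Examples.** For split $G_2$, Corollary 4 gives $6/(\delta_1\delta_2\delta_3)$, where the $\delta_j$ are the positive long roots. For $\mathfrak{sl}(3,\mathbb R)$ it gives $2/(\alpha_1\alpha_2)$, where $\alpha_1,\alpha_2$ are the simple roots.

On the other Cartan subalgebra of $\mathfrak{sl}(3,\mathbb R)$, let $X$ have eigenvalues $x_1,\bar x_1,x_3$, and put $a=x_1-x_3$ with $\operatorname{Re}a\ge0$. For the minimal orbit, $\overline O$ is the cone over a rational normal quartic, with $\eta$-weights $0,1,0,1,0$ on the limits of its five coordinate axes. Its limit is a sum of planes:
$$\operatorname{in}\overline O=2\,[\operatorname{span}(E_{13},E_{23})]+[\operatorname{span}(E_{12},E_{13})]+[\operatorname{span}(E_{21},E_{23})].$$
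Corollary 2 gives
$$\widehat\Omega(X)=\frac2{a\bar a}+\frac1{(a-\bar a)a}+\frac1{(\bar a-a)\bar a}=\frac1{|a|^2}.$$
Both values for $\mathfrak{sl}(3,\mathbb R)$ agree with [Ha].
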